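\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SSS}{\mathbb S}
\newcommand{\x}{\boldsymbol x}
\newcommand{\eps}{\varepsilon}
\newcommand{\CBB}{\mathrm{CBB}(0)}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sn}{sn}

\begin{document}
\title{Globalization of quadratic comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the quadratic four-point conditions that pass from local to global in simply connected length spaces, and we show that larger arrays give new local-to-global theorems.
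\end{abstract}

\section{Introduction}

\paragraph{Four points.}
A \emph{quadratic inequality} requires that
\[\sum_{i,j}a_{ij}|x_i-x_j|^2\ge0\]
for all arrays $\x=(x_1,\dots,x_n)$ in a metric space; a \emph{quadratic condition} is any family of such requirements.
We say that a condition \emph{globalizes} in a class of spaces if every space of the class that satisfies it near each point satisfies it as a whole.
All length spaces and Riemannian manifolds are assumed to be complete and connected.
Nonnegative and nonpositive curvature in the (global) sense of Alexandrov are abbreviated as $\CBB$ and $\CAT$.

Nina Lebedeva, Anton Petrunin, and Vladimir Zolotov \cite{LPZ} proved that a nontrivial 4-point condition that globalizes in all length spaces describes $\CBB$.
They suggested that there might be a version for simply connected spaces that covers the Cartan--Hadamard theorem as well.
Here is such a version; the proof is in Section~\ref{sec:glob}.

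\begin{main}
If a quadratic condition on 4-point arrays globalizes in simply connected length spaces, then it describes one of the following five classes:
\begin{enumerate}
\item all length spaces;
\item $\CBB$ spaces;
\item $\CAT$ spaces;
\item spaces that are both $\CBB$ and $\CAT$;
\item the one-point space.
\end{enumerate}
\end{main}

All five occur, by the theorems of Toponogov and Cartan--Hadamard.
The circle is locally a line, but it is not $\CAT$; so the theorem of \cite{LPZ} follows.

\paragraph{More points.}
The number four in the main theorem is optimal.

\begin{theorem}\label{thm:normed}
For each $c\in(0,1]$, there is a quadratic condition on 5-point arrays that globalizes in simply connected length spaces and describes the closed convex subsets of Banach spaces with
\begin{equation}\label{eq:uc}
\|u+v\|^2+c\|u-v\|^2\le2\|u\|^2+2\|v\|^2.
\end{equation}
\end{theorem}

For $1<p\le2$, the space $\ell_p$ satisfies \eqref{eq:uc} exactly when $c\le p-1$ \cite{BCL}, so we get a continuum of distinct classes.

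It was also asked in \cite{LPZ} whether an inequality on more points can give a globalization theorem, with no topological assumption, that does not follow from Toponogov's.
The next two results treat this question for Riemannian manifolds.

\begin{theorem}\label{thm:five}
Suppose that a finite system of quadratic inequalities on 5-point arrays globalizes in Riemannian manifolds, holds in $\RR$, and fails in some metric space.
Then it holds in all $\CBB$ spaces, and a Riemannian manifold satisfies it if and only if its sectional curvature is nonnegative.
\end{theorem}

\begin{theorem}\label{thm:new}
There is a quadratic condition, on arrays of unbounded size, that globalizes in Riemannian manifolds and is strictly stronger than nonnegative curvature.
It holds in round spheres, but fails for some metrics on $\SSS^2$ arbitrarily $C^\infty$-close to the round one.
\end{theorem}

This condition has an explicit geometric form, the \emph{comb comparison} of Section~\ref{sec:comb}.
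For a fixed $n\ge5$ and all length spaces, the question is not settled here.

\paragraph{Auxiliary results.}
The main theorem rests on the following alternative, which does not involve globalization.
Its first half is implicit in \cite[\S\S\,6--7]{LPZ}; we adapt that argument so that it works for both signs of curvature.

\begin{proposition}\label{prop:gap}
Consider a quadratic condition on 4-point arrays that holds in $\RR$.
\begin{enumerate}
\item Either it holds locally in the hyperbolic plane $\HH^2$, or every length space that satisfies it is $\CBB$.
\item Either it holds locally in $\SSS^2$, or every length space that satisfies it is $\CAT$.
\end{enumerate}
\end{proposition}

Sections~\ref{sec:form} and~\ref{sec:alex} prepare its proof.
Theorems \ref{thm:normed}, \ref{thm:five}, and \ref{thm:new} occupy Sections \ref{sec:normed}, \ref{sec:five}, and~\ref{sec:comb}.
Three analytic lemmas are postponed to Section~\ref{sec:aux}.

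\section{Associated form}\label{sec:form}

Following \cite{LPZ}, we encode an array $\x$ by the quadratic form
\[\rho_{\x}(\lambda)=-\sum_{i<j}\lambda_i\lambda_j|x_i-x_j|^2,
\qquad\text{where}\quad\lambda_1+\dots+\lambda_n=0.\]
In a Euclidean space, $\rho_{\x}(\lambda)=|\sum\lambda_ix_i|^2$.
Hence $\rho_{\x}(\lambda)\ge0$ in any metric space if $\lambda$ has at most three nonzero entries.
Call $\lambda$ a \emph{star vector} if $\lambda$ or $-\lambda$ has at most one negative entry.
The Lang--Schroeder--Sturm inequality \cite{LS,sturm} says that $\rho_{\x}(\lambda)\ge0$ for star vectors in $\CBB$ spaces.

Every quadratic inequality can be put in the form
\[\omega(\x):=-\sum_{i<j}\omega_{ij}|x_i-x_j|^2\ge0,\]
where $\omega$ is a symmetric matrix with zero row sums.
For real numbers $x_i$ we have $\omega(\x)=\sum\omega_{ij}x_ix_j$, so the inequality holds in $\RR$ if and only if $\omega$ is positive semidefinite.
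A decomposition $\omega=\sum\lambda^k\otimes\lambda^k$ gives $\omega(\x)=\sum\rho_{\x}(\lambda^k)$.
Quadratic inequalities pass to subsets, rescalings, $\ell_2$-products, and ultralimits; compare \cite{ANN}.

Now let $n=4$.
A vector $\lambda$ without zero entries has \emph{type} $(3,1)$ or $(2,2)$, according to how its signs are split.
By rescaling and permuting the entries, any nonzero vector can be \emph{normalized}:
\[\lambda=(\lambda_1,\lambda_2,\lambda_3,-1),\qquad|\lambda_i|\le1.\]
In this case, set $\Pi(\lambda)=\lambda_1\lambda_2\lambda_3$.
The type is $(3,1)$ if $\Pi(\lambda)>0$, and $(2,2)$ if $\Pi(\lambda)<0$.

We use the following form of Wald's theorem \cite[\S\,4]{LPZ}.

\begin{proposition}\label{prop:wald}
For a quadruple in a $\CBB$ space, $\rho_{\x}\ge0$ on all vectors of type $(3,1)$; any quadruple with the latter property embeds in $r\SSS^1\times\RR^3$ for some $r>0$.
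The same holds for $\CAT$, type $(2,2)$, and the product of a tripod with $\RR^3$.
\end{proposition}

Every quadruple has at least one of these two properties.
Indeed, $\rho_{\x}\ge0$ on the planes $\lambda_i=0$.
So the set $\{\rho_{\x}<0\}$ is empty or consists of two opposite convex cones that miss these planes.

\section{Alexandrov's comparison with error}\label{sec:alex}

Recall the point-on-side comparison \cite[8.14, 9.14]{AKP}: a geodesic space is $\CBB$ (respectively $\CAT$) if and only if the function
\[h(s)=|z-c(s)|^2-\ell^2s^2\]
is concave (respectively convex) for every point $z$ and every constant-speed shortest path $c\colon[0,1]\to X$ of length $\ell$.

\begin{proposition}\label{prop:stable}
Let $X$ be a length space.
Assume that for each $\eps>0$ there is a normalized $\lambda$ of type $(3,1)$ such that
\begin{equation}\label{eq:error}
\rho_{\x}(\lambda)\ge-\eps\,|\Pi(\lambda)|\,(\diam\x)^2
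\end{equation}
for all quadruples in $X$.
Then $X$ is $\CBB$.
If the same is true with type $(2,2)$, then $X$ is $\CAT$.
\end{proposition}

The telescoping below is taken from \cite[\S\,5]{LPZ}; it goes back to Takashi Sato's proof \cite{sato} of a theorem of Berg and Nikolaev.

\begin{proof}
Replacing $X$ by its ultrapower, we may assume that it is geodesic.

Given $\lambda=(\lambda_1,\lambda_2,\beta,-1)$ with $\beta>0$ and an integer $k\ge1$, set
\[S=1+\beta+\dots+\beta^{k-1},\qquad\lambda^{(k)}=(S\lambda_1,S\lambda_2,\beta^k,-1).\]
This vector has the same type as $\lambda$.
Divide a shortest path $[z_0z_k]$ so that $|z_i-z_{i+1}|=\beta^i|z_0-z_k|/S$.
With $f(z)=\lambda_1|z-a|^2+\lambda_2|z-b|^2$, we have
\[\rho_{(a,b,z,z')}(\lambda)=f(z')-\beta f(z)+\beta|z-z'|^2-\lambda_1\lambda_2|a-b|^2.\]
Summation gives
\begin{equation}\label{eq:tele}
\rho_{(a,b,z_0,z_k)}(\lambda^{(k)})
=S\sum_{i=0}^{k-1}\beta^{k-1-i}\rho_{(a,b,z_i,z_{i+1})}(\lambda).
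\end{equation}

Let $\eps\to0$ along a sequence for which $\lambda$ converges.
The limit has at most two zero entries.

\medskip\noindent\textit{Case 1: one zero.}
We may write $\lambda=(\gamma,(1-\gamma)(1-t),(1-\gamma)t,-1)$, where $\gamma\to0$ and $t\to t_0\in(0,1)$.
The sign of $\gamma$ is that of $\Pi(\lambda)$.
For $\x=(z,c(0),c(1),c(t))$ and $g(s)=|z-c(s)|^2$, we get
\[\rho_{\x}(\lambda)=\gamma\Bigl(g(t)-(1-\gamma)\bigl[(1-t)g(0)+tg(1)-t(1-t)\ell^2\bigr]\Bigr).\]
Divide \eqref{eq:error} by $|\gamma|\ge|\Pi(\lambda)|$ and pass to the limit.
It follows that
\[h(t_0)-(1-t_0)h(0)-t_0h(1)\]
is nonnegative for type $(3,1)$ and nonpositive for type $(2,2)$.
This applies to all subarcs of $c$, and $h$ is continuous.
Hence $h$ is concave or convex, respectively.

\medskip\noindent\textit{Case 2: no zeros.}
For the limit vector $\lambda$, we have $\rho_{\x}(\lambda)\ge0$ throughout $X$.
If one of its entries lies in $(0,1)$, take it as $\beta$.
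By \eqref{eq:tele}, $\rho_{\x}(\lambda^{(k)})\ge0$ for all $k$.
The vectors $\lambda^{(k)}$ converge to a vector with exactly one zero; after normalizing them, we are in Case~1.

Otherwise, up to order, $\lambda=(1,-1,1,-1)$.
Then replace $\lambda$ by $\lambda^{(2)}$, which normalizes to $(1,\frac12,-\frac12,-1)$.

\medskip\noindent\textit{Case 3: two zeros.}
We may assume that $\mu=\max\{|\lambda_1|,|\lambda_2|\}\to0$.
Take $k=\lfloor1/(10\mu)\rfloor$.
Since $1-2\mu\le\beta\le1$, for small $\mu$ we have
\[\tfrac45\le\beta^k\le1\qquad\text{and}\qquad\tfrac1{20}\le S\mu\le\tfrac1{10}.\]
Thus $\lambda^{(k)}$ is normalized, and its partial limits have at most one zero.
The quadruples on the right of \eqref{eq:tele} have at most twice the diameter of the one on the left, and $4S^2|\Pi(\lambda)|\le5|\Pi(\lambda^{(k)})|$.
So $\lambda^{(k)}$ satisfies \eqref{eq:error} with $5\eps$ in place of $\eps$, and one of the previous cases applies.
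\end{proof}

\section{Globalization}\label{sec:glob}

\begin{proof}[Proof of \ref{prop:gap}]
Suppose that the condition fails locally in $\HH^2$ (respectively $\SSS^2$).
For each small $\delta>0$, choose an inequality $\omega$ of the condition and a quadruple in this surface, of diameter at most $\delta$, that violates it.
Let $\theta$ be the form of this quadruple.

Relabel and rescale so that $\omega_{44}=1$ is the largest diagonal entry.
Since $\omega$ is positive semidefinite, the vector $\lambda_i=-\omega_{i4}$ is normalized, and $\omega-\lambda\otimes\lambda$ is positive semidefinite with zero last row.
Therefore
\[\omega(\x)=\rho_{\x}(\lambda)+\rho_{\x}(v)+\rho_{\x}(w),\qquad v_4=w_4=0.\]

On the plane $v_4=0$, use the coordinates $(v_2,v_3)$.
In them, $\rho_{\x}$ is given by the Gram matrix of two sides of the Euclidean model triangle of $x_1x_2x_3$.
Its trace is at most $2(\diam\x)^2$, and its determinant is four times the squared area.
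Let $\tilde a$ be this area for $\theta$, and set $N=v_2^2+v_3^2+w_2^2+w_3^2$.
By Lemma~\ref{lem:area},
\[2\tilde a^2\delta^{-2}N\le\theta(v)+\theta(w)<-\theta(\lambda)\le C\,|\Pi(\lambda)|\,\tilde a^2.\]
Hence $\tilde a>0$ and $2N\le C\delta^2|\Pi(\lambda)|$.
Consequently, in every space that satisfies the condition,
\[\rho_{\x}(\lambda)\ge-2N(\diam\x)^2\ge-C\delta^2\,|\Pi(\lambda)|\,(\diam\x)^2.\]
Since $\theta(\lambda)<0$, the type of $\lambda$ is $(3,1)$ for $\HH^2$ and $(2,2)$ for $\SSS^2$.
Now apply~\ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $\mathcal M$ be the class described by the condition.
Assume that some space in $\mathcal M$ has two distinct points.
Its ultrapower contains a segment, so the condition holds in $\RR$.

If $\mathcal M$ contains a space that is not $\CBB$, then $\HH^2\in\mathcal M$, by \ref{prop:gap} and globalization.
The tripod is a limit of rescaled subsets of $\HH^2$.
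By \ref{prop:wald}, $\mathcal M$ contains all $\CAT$ spaces.

Likewise, if $\mathcal M$ contains a space that is not $\CAT$, then it contains $\SSS^2$, hence the circle, and hence all $\CBB$ spaces.

If both events occur, then the condition holds for every quadruple, by the observation after \ref{prop:wald}.
If exactly one occurs, we get class 2 or~3.
If neither occurs, then $\mathcal M$ lies in class~4.
Conversely, in a space of class 4 all the forms $\rho_{\x}$ are nonnegative, so it belongs to $\mathcal M$.
\end{proof}

\section{Normed spaces}\label{sec:normed}

The identity \eqref{eq:homo} below is a version of the Young postulate, which Andalafte and Blumenthal \cite{AnB} used to characterize Banach spaces.

\begin{proof}[Proof of \ref{thm:normed}]
Inequality \eqref{eq:uc} passes to $\ell_2$-sums and ultralimits.
So the forms of 5-point arrays in Banach spaces with \eqref{eq:uc} make a closed convex cone.
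Take the quadratic condition that defines this cone.
Let $X$ be a simply connected length space that satisfies it locally.

\medskip\noindent\textit{Step 1.}
Any five points of a small ball in $X$ embed in a space with \eqref{eq:uc}.
Hence approximate midpoints converge, and small balls are convex and uniquely geodesic.
Let $h_p^t(x)$ be the point of $[px]$ at distance $t|p-x|$ from $p$.
Embedding $p$, $x$, $y$, $h_p^t(x)$, $h_p^t(y)$, we see that in small balls
\begin{equation}\label{eq:homo}
|h_p^t(x)-h_p^t(y)|=t|x-y|.
\end{equation}

\medskip\noindent\textit{Step 2: a uniquely geodesic space $B$ with \eqref{eq:homo} is a convex set in a normed space.}
Note that similarities of $B$ map geodesics to geodesics.
Fix $a,b\in B$ and $s,t\in(0,1)$.
The similarity $\psi=h_a^th_b^s$ has a fixed point $e\in[ab]$.
Let $\psi_r$ be defined in the same way from $h_e^r(a)$ and $h_e^r(b)$; then $\psi_rh_e^r=h_e^r\psi$.
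On the other hand, $\psi_r$ fixes $e$, so it commutes with $h_e^r$.
Thus $\psi_r=\psi$, and letting $r\to0$ we get
\[h_a^th_b^s=h_e^{ts}.\]
This is the associative law for the operations $(1-t)p+tx:=h_p^t(x)$.
They are also idempotent, commutative (that is, $h_p^t(x)=h_x^{1-t}(p)$), and cancellative.
By Stone's theorem \cite{stone}, such operations identify $B$ with a convex set in a vector space.

If $x-y=x'-y'$, then $\frac{x+y'}2=\frac{x'+y}2$.
By \eqref{eq:homo}, the distance from this point to $\frac{y+y'}2$ equals both $\frac12|x-y|$ and $\frac12|x'-y'|$.
So the distance is a homogeneous function of $x-y$.
Up to a common factor, any two vectors in the span of $B-B$ are sides of an arbitrarily small triangle in $B$.
Hence this function is a norm, and it inherits \eqref{eq:uc} from small triangles with a median.

\medskip\noindent\textit{Step 3.}
By Steps 1 and 2, the metric of $X$ is locally convex.
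The Cartan--Hadamard theorem of Alexander and Bishop \cite{AB} then says that any two points are joined by a unique local geodesic, which is minimizing and depends continuously on its ends.

Fix $p$ and $z$, cover $[pz]$ by small balls, and take $x,y$ close to $z$.
Then $[0,1]$ is covered by overlapping intervals, on each of which the left side of \eqref{eq:homo} equals $\|u+tw\|$ for a strictly convex norm.
On the first interval, $u=0$.
If $\|u/t+w\|$ is constant on an overlap, then $u=0$ by strict convexity.
Hence \eqref{eq:homo} holds for these $x,y$ and all $t$.
So $h_p^t$ maps geodesics to local geodesics and multiplies lengths by $t$.
Thus \eqref{eq:homo} holds globally, and Step~2 applies to $X$.

Finally, if a length space satisfies the condition globally, then Steps 1 and~2 apply to it directly.
\end{proof}

\section{Five-point arrays}\label{sec:five}

Let $\omega$ be an inequality from a system as in \ref{thm:five}.
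By globalization, it holds in all flat manifolds.
So it holds in circles, and also in $\RR^2/\{\pm1\}$, which is a limit of the flat manifolds $(\RR^2\times\eps\SSS^1)/\mathbb Z_2$.

Let $r$ be the rank of $\omega$.
Write $\omega_{ij}=\langle a_i,a_j\rangle$ with $a_i\in\RR^r$, and set $\lambda_i(u)=\langle a_i,u\rangle$.
For any orthonormal basis $(u_k)$ of $\RR^r$,
\[\omega(\x)=\sum_k\rho_{\x}(\lambda(u_k)).\]
Choose points $\bar x_1,\dots,\bar x_5\in\RR^{4-r}$ whose affine dependencies are exactly the vectors $\lambda(u)$.
Among Euclidean arrays, $\omega$ vanishes precisely on the affine images of this one.
Call $\omega$ \emph{collinear} if the points $\bar x_i$ with $a_i\ne0$ lie on a line; this is always so if $r\ge3$.

\begin{lemma}\label{lem:collinear}
A collinear inequality holds locally in every Riemannian manifold.
\end{lemma}

\begin{proof}
Discard the indices with $a_i=0$.
We may assume that index 1 remains, $\bar x_i\in\RR$, and $\bar x_1=0$.
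For an array $\x$ of small diameter $\delta$, set $y_i=\exp_{x_1}^{-1}(x_i)$.
The kernel of $\omega$ is spanned by the constants and $(\bar x_i)$.
Hence $|y_i-\bar x_iw|^2\le C\omega(\boldsymbol y)$ for some vector $w$, and therefore $|y_i\wedge y_j|^2\le C'\delta^2\omega(\boldsymbol y)$.
By Lemma~\ref{lem:wedge}, $\omega(\x)\ge(1-C''\delta^2)\,\omega(\boldsymbol y)\ge0$.
\end{proof}

\begin{lemma}\label{lem:star}
If $r\le2$, then the basis can be chosen so that all $\lambda(u_k)$ are star vectors.
\end{lemma}

\begin{proof}
Suppose that $r=1$ and $\lambda(u_1)$ is not a star vector.
Merging two points, we get an inequality of type $(2,2)$.
By \ref{prop:stable}, it fails in the circle, a contradiction.

Let $r=2$, and let $P$ be the convex hull of the points $\bar x_i$ in the plane.
We start with two sign conditions.

\smallskip
(i) \emph{If $\bar x_i$ and $\bar x_j$ are distinct vertices of $P$, then $\omega_{ij}\ge0$.}
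Choose an affine map that sends $\bar x_i$ to $(0,1)$, $\bar x_j$ to $(1,0)$, and the rest of $P$ into the open positive quadrant; let $z_k$ be the image of $\bar x_k$.
Move $z_i$ to $(-\eps,1)$ and $z_j$ to $(1,-\eps)$.
Move any other points at $(0,1)$ and $(1,0)$ to $(\eps,1)$ and $(1,\eps)$, respectively.
Now $\langle z_i,z_j\rangle=-2\eps$ is the only negative scalar product.
So the projection to $\RR^2/\{\pm1\}$ decreases $|z_i-z_j|^2$ by $8\eps$ and keeps the other distances.
Hence $0\le8\eps\,\omega_{ij}+O(\eps^2)$.

\smallskip
(ii) \emph{If neither $\bar x_4$ nor $\bar x_5$ is a vertex, then $\omega_{45}\le0$.}
Here $P$ is a triangle, and one of its barycentric coordinates lies in $(0,1)$ at both $\bar x_4$ and $\bar x_5$.
Use it to map the array to $[0,1]$, regarded as half of a circle of length~2.
Reflecting the fifth point to the other half increases $|x_4-x_5|$ and changes nothing else.

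\smallskip
Assume first that no vertex of $P$ is repeated in the array.
Let $Q$ be the cone of all $u$ such that $\lambda_i(u)\ge0$ whenever $\bar x_i$ is a vertex.
By (i), $Q$ contains a right angle.
If at most one point is not a vertex, the sides of this angle give the required basis.
Otherwise we are in the setting of (ii).
Then the cone $Q'=\{\lambda_4\le0,\ \lambda_5\le0\}$ lies in $Q$ and has angle at most $\frac\pi2$.
Take the sides of a right angle that contains $Q'$ and lies in $Q$.

Now assume that $\bar x_1=\bar x_2$ is a vertex.
Choose the basis so that $\lambda(u_1)$ is proportional to $(1,-1,0,0,0)$, and set $\lambda=\lambda(u_2)$.
By (i), $\lambda_i\lambda_j\ge0$ whenever $\bar x_i$ and $\bar x_j$ are distinct vertices.
Suppose that $\lambda$ has two positive and two negative entries.
At most one point is not a vertex, so both signs occur at vertices.
It follows that $\lambda$ vanishes at all vertices of $P$ but one.
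Thus $\lambda$ has two zero entries, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{thm:five}]
The system is finite.
So, by the two lemmas, it holds locally in every nonnegatively curved manifold, and hence globally.
Lebedeva and Petrunin \cite{LP} proved that any five points of a $\CBB$ space embed isometrically in such a manifold.
Thus the system holds in all $\CBB$ spaces.

Suppose that it also holds in a manifold with a tangent plane of curvature $\kappa<0$.
Let $\omega$ be a noncollinear inequality of the system, decomposed as in \ref{lem:star}.
Let $(y_i)$ be any affine image of $(\bar x_i)$ in that plane, and set $x_i=\exp(\eps y_i)$.
Then
\[|x_i-x_j|^2=\eps^2|y_i-y_j|^2-\tfrac\kappa3\eps^4|y_i\wedge y_j|^2+O(\eps^5).\]
For $\lambda=\lambda(u_k)$, it gives
\[\rho_{\x}(\lambda)=\tfrac\kappa3\eps^4\det\Bigl(\sum\lambda_i\,y_i\otimes y_i\Bigr)+O(\eps^5).\]
Changing sign, assume that $\lambda_p$ is the only negative entry.
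Then the tensor equals $\sum\lambda_i(y_i-y_p)^{\otimes2}$, so its determinant is nonnegative.
Since $\omega(\x)\ge0$, all these determinants vanish.
Hence, for each $k$, the points $\bar x_i$ with $\lambda_i(u_k)\ne0$ lie on a line.

There cannot be four such points: their dependencies would form a space of dimension at least $2\ge r$, and $\omega$ would be collinear.
So each $\lambda(u_k)$ has at most three nonzero entries, and $\omega$ holds in all metric spaces.

By \ref{lem:collinear} and globalization, the system holds in all Riemannian manifolds.
Any finite metric space is a limit of subsets of closed surfaces (thicken its complete graph).
So the system holds in all metric spaces, a contradiction.
\end{proof}

\section{Comb comparison}\label{sec:comb}

Let $M$ be an $m$-dimensional Riemannian manifold.
A \emph{comb} consists of a unit-speed shortest path $\gamma$, parameters $t_1,\dots,t_k$ (repetitions are allowed), and points $x_1,\dots,x_k\in M$.
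It satisfies the \emph{comb comparison} if a Hilbert space contains a unit vector $e$ and points $\tilde x_i$ such that
\[|\tilde x_i-t_ie|=|x_i-\gamma(t_i)|\qquad\text{and}\qquad|\tilde x_i-\tilde x_j|\ge|x_i-x_j|\]
for all $i,j$.
This is a version of the tree comparison of \cite{bipolar} in which all branch points lie on one shortest path.
It survives limits, since the Gram matrices stay bounded.
If all $t_i$ coincide, it implies the Lang--Schroeder--Sturm inequality.

Given a geodesic $\gamma\colon\RR\to M$, identify the tangent spaces along it by parallel translation.
Let $L(s,t)\colon T_{\gamma(t)}\to T_{\gamma(s)}$ be the differential of $\exp_{\gamma(t)}$ at $(s-t)\gamma'(t)$.
We say that $L$ is \emph{positive} on an interval if
\[\sum_{i,j}\langle L(t_i,t_j)w_j,w_i\rangle\ge0\]
for all $t_i$ in this interval and all vectors $w_i$.

\begin{theorem}\label{thm:comb}
The following are equivalent.
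\begin{enumerate}
\item[(a)] Each point of $M$ has a neighborhood in which all combs satisfy the comparison.
\item[(b)] For every geodesic, $L$ is positive on $\RR$.
\item[(c)] All combs in $M$ satisfy the comparison.
\end{enumerate}
\end{theorem}

Evidently (c) implies (a).
For the rest, we need two classical facts \cite{donoghue}.
The first is Loewner's theorem: if $f$ is smooth on an open interval $I$ and all matrices $\bigl(\frac{f(t_i)-f(t_j)}{t_i-t_j}\bigr)$ are positive semidefinite, then $f$ extends holomorphically to $I\cup(\CC\setminus\RR)$ as a \emph{Pick function}.
That is, $\operatorname{Im}f\ge0$ in the upper half-plane, strictly so unless $f$ is constant.
The second says that a Pick function that is meromorphic in $\CC$ and real on $\RR$ has an expansion
\begin{equation}\label{eq:pick}
f(z)=a+bz-\frac{b_0}z+\sum_{k\ge1}b_k\Bigl(\frac1{\tau_k-z}-\frac1{\tau_k}\Bigr).
\end{equation}
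Here $\tau_k$ are its nonzero poles, $a\in\RR$, $b,b_0,b_k\ge0$, and $\sum b_k\tau_k^{-2}<\infty$.
By polarization, both facts extend to functions whose values are symmetric matrices.

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
\textit{Step 1: $L$ is positive on short intervals.}
Let $\gamma$ have unit speed.
Fix $c\in\RR$ and a small $r>0$.
Apply the comparison to finite sets of pairs $(t,\exp_{\gamma(t)}w)$ with $|t-c|<r/2$ and $|w|<r$.
By compactness of Gram matrices, one configuration serves all these pairs; write its points as $te+\iota_t(w)$.
Thus $|\iota_t(w)|=|w|$ and
\begin{equation}\label{eq:lift}
|te+\iota_t(w)-se-\iota_s(\zeta)|\ge|\exp_{\gamma(t)}w-\exp_{\gamma(s)}\zeta|.
\end{equation}

Take $s=t$.
For oppositely directed $w$ and $\zeta$, we get equality in the triangle inequality.
Hence $\iota_t(\eps w)=\eps\iota_t(w)$ for $|\eps|\le1$.
Scaling two arbitrary vectors to zero, we then get $\langle\iota_tw,\iota_t\zeta\rangle\le\langle w,\zeta\rangle$; replacing $\zeta$ by $-\zeta$ gives equality.
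So $\iota_t$ extends to a linear isometry.

Now let $s\ne t$ and $v=(s-t)\gamma'(t)$.
Taking $w=-v$ and $\zeta=0$ in \eqref{eq:lift}, we see that $\iota_tv=(s-t)e$.
Therefore
\[|\eps\iota_tw-\iota_s\zeta|^2\ge|\exp_{\gamma(t)}(v+\eps w)-\exp_{\gamma(s)}\zeta|^2\]
for small $|\eps|$, with equality at $\eps=0$.
The derivatives at $\eps=0$ must agree; that is,
\begin{equation}\label{eq:gram}
\langle\iota_tw,\iota_s\zeta\rangle=\langle L(s,t)w,\zeta\rangle.
\end{equation}
Hence $L$ is positive near $c$.

\medskip\noindent\textit{Step 2: continuation.}
Let $Y$ and $Z$ be the matrix solutions of the Jacobi equation with $Y(c)=Z'(c)=\mathrm{id}$ and $Y'(c)=Z(c)=0$.
Where $Y$ is invertible, $F=Y^{-1}Z$ is symmetric, and
\begin{equation}\label{eq:loewner}
L(s,t)=Y(s)\,\frac{F(s)-F(t)}{s-t}\,Y(t)^*.
\end{equation}
Indeed, after multiplication by $s-t$, both sides solve the Jacobi equation in $s$ and have value $0$ and derivative $\mathrm{id}$ at $s=t$.
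By Loewner's theorem, $F$ extends from an interval $I_c\ni c$ to $\CC\setminus\RR$.
Since $F'(c)=\mathrm{id}$, the matrix $\operatorname{Im}F$ is positive definite in the upper half-plane.

In the space of complex Jacobi fields along $\gamma$, consider the subspaces
\[\Lambda(z)=\{\,Z\xi-YF(z)\xi:\xi\in\CC^m\,\}.\]
They form a holomorphic curve in the Grassmannian.
For $t\in I_c$, the subspace $\Lambda(t)$ consists of the fields that vanish at $t$; this description does not involve $c$.
By the identity theorem, the curves for all $c$ fit into a single holomorphic curve defined on $\CC$.
Therefore $F$ is meromorphic in $\CC$ and equals $Y^{-1}Z$ on $\RR$, away from a discrete set.

By \eqref{eq:pick}, there are positive semidefinite matrices $B$, $B_k$ such that
\[\frac{F(s)-F(t)}{s-t}=B+\sum_k\frac{B_k}{(\tau_k-s)(\tau_k-t)},\]
where the sum is over all poles.
By \eqref{eq:loewner} and continuity, $L$ is positive on $\RR$.
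\end{proof}

Condition (b) concerns one geodesic at a time.
The next statement turns it into information across geodesics.
Let $\Omega_p\subset T_p$ be the set of all $v$ such that the geodesic $\exp_p(tv)$, $0<t\le1$, has no points conjugate to $p$.
It is open and star-shaped, and its closure contains the velocities of all shortest paths $[0,1]\to M$ from $p$.

\begin{proposition}\label{prop:concave}
Assume (b).
Then for all $p,y\in M$, the set $\Omega_p$ is convex, and the function $v\mapsto|y-\exp_pv|^2-|v|^2$ is concave on it.
\end{proposition}

Step 1 below shows that the cross-curvature of $M$ is nonnegative.
Step 2 is a familiar computation from optimal transport; compare \cite{KM,bipolar}.

\begin{proof}
\textit{Step 1.}
Fix $x\in M$.
For $v\in T_x$, let $Y_v,Z_v,F_v$ correspond to the geodesic $\exp_x(tv)$ and $c=0$.
The symmetric operator $A(v)=Z_v(1)^{-1}Y_v(1)$ is smooth on $\Omega_x$, and $A(tv)=tZ_v(t)^{-1}Y_v(t)$.

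As we have seen, $\operatorname{Im}F_v$ is positive definite in the upper half-plane; so the same holds for $-F_v^{-1}$.
Thus, for $\xi\in T_x$, the function $-\langle F_v(t)^{-1}\xi,\xi\rangle$ has an expansion \eqref{eq:pick} in which all $\tau_k$ are conjugate times.
Near zero, it equals $-|\xi|^2/t+O(t)$, so $a=0$ and $b_0=|\xi|^2$.
Hence $\Phi(v)=|\xi|^2-\langle A(v)\xi,\xi\rangle$ satisfies
\[\Phi(tv)=\int\frac{t^2}{1-ts}\,d\mu_v(s),\qquad\text{where}\quad
\mu_v=b\,\delta_0+\sum_kb_k\tau_k^{-2}\delta_{1/\tau_k}.\]
If $tv\in\Omega_x$, then $ts<1$ on the support of $\mu_v$.
By Lemma~\ref{lem:radon} and polarization, $A$ extends smoothly to the convex hull of $\Omega_x$, and each $\langle A\xi,\xi\rangle$ is concave there.

If this hull were larger than $\Omega_x$, then it would contain a vector $v$ with first conjugate time $1$.
By continuity, $Y_v(1)=Z_v(1)A(v)$.
So all Jacobi fields would have their values at time 1 in the proper subspace $\operatorname{im}Z_v(1)$, which is impossible.
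Thus $\Omega_x$ is convex.

\medskip\noindent\textit{Step 2.}
Given $v\in\Omega_p$ and $w\in T_p$, let $\alpha(s)=\exp_p(v+sw)$ and $x=\alpha(0)$.
Let $\xi$ and $\eta$ be the velocity and covariant acceleration of $\alpha$ at $0$.
By Step 1,
\[H(u)=\langle A(u)\xi,\xi\rangle-\langle u,\eta\rangle\]
is concave on $\Omega_x$.

For $u\in\Omega_x$, let $E$ be half the squared length of geodesics near $t\mapsto\exp_x(tu)$, $0\le t\le 1$, as a smooth function of their two ends.
Its gradient and Hessian in the first variable are $-u$ and $A(u)$.
Hence
\[H(u)=\partial_s^2\big|_{s=0}E(\alpha(s),\exp_xu).\]
Let $\bar v\in\Omega_x$ correspond to the reversed geodesic from $x$ to $p$.
For this geodesic, $E(\alpha(s),p)=\frac12|v+sw|^2$.
The gradient of $E$ in the second variable is $-(v+sw)$, which is affine in $s$.
So $\bar v$ is a critical point of $H$ with value $|w|^2$, and therefore $H\le|w|^2$ on $\Omega_x$.

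Write $y=\exp_x\zeta$ with $|\zeta|=|x-y|$.
For $0<\tau<1$, the function
\[f_\tau(z)=\tfrac1{2\tau}|z-\exp_x(\tau\zeta)|^2+\tfrac{1-\tau}2|\zeta|^2\]
is smooth near $x$ and has gradient $-\zeta$ at $x$.
It bounds $\frac12|z-y|^2$ from above, with equality at $x$.
Moreover,
\[(f_\tau\circ\alpha)''(0)=H(\tau\zeta)/\tau\le|w|^2/\tau.\]
Since $\tau$ can be arbitrarily close to 1, concavity follows.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
Fix a comb.
Since $L$ is positive, there are linear isometries $\iota_t$ from $T_{\gamma(t)}$ to a Hilbert space that satisfy \eqref{eq:gram}.
Since $L(s,t)\gamma'(t)=\gamma'(s)$, the unit vector $e=\iota_t\gamma'(t)$ does not depend on $t$.
Write $x_i=\exp_{\gamma(t_i)}w_i$ with $|w_i|=|x_i-\gamma(t_i)|$, and set $\tilde x_i=t_ie+\iota_{t_i}w_i$.

Apply \ref{prop:concave} with $p=\gamma(t_j)$ and $y=x_i$.
At $v=(t_i-t_j)\gamma'(t_j)$, the smooth upper bound $f_\tau$ supplies a supporting function.
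We may assume that $v\in\Omega_p$, moving the parameters slightly inside the shortest path if necessary.
Therefore
\begin{align*}
|x_i-x_j|^2&\le|w_i|^2-2\langle L(t_i,t_j)(w_j-v),w_i\rangle+|w_j-v|^2\\
&=|\iota_{t_i}w_i-\iota_{t_j}(w_j-v)|^2=|\tilde x_i-\tilde x_j|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \ref{thm:new}]
Let $\mathcal P$ be the class of manifolds described in \ref{thm:comb}; they are nonnegatively curved.
Consider the condition formed by all quadratic inequalities that hold throughout $\mathcal P$.
By (b), $\mathcal P$ is closed under products and rescaling, so the forms of its $n$-point arrays make a convex cone.
Hence any array that satisfies the condition is a limit of arrays in some manifolds $M_\nu\in\mathcal P$.

Suppose that $M$ satisfies the condition locally.
Take a small comb along a shortest path $[ab]$, and extend this path slightly to a shortest path $[a'b]$.
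Approximate the points $a'$, $a$, $b$, $\gamma(t_i)$, $x_i$ by arrays in $M_\nu$.
The ultralimit of $M_\nu$ is $\CBB$, so its geodesics do not branch.
Since $a$ lies between $a'$ and $b$, the geodesic from $a$ to $b$ in the ultralimit is unique.
Thus it contains the points $\gamma(t_i)$ and is a limit of geodesics in $M_\nu$.
So our comb is a limit of combs in $M_\nu$, and (a) holds.
Therefore $M\in\mathcal P$, and the condition holds in $M$ globally.

In the unit sphere, $L(s,t)$ is the identity on $\gamma'$, and on its orthogonal complement it is multiplication by
\[\frac{\sin(s-t)}{s-t}=\frac12\int_{-1}^1e^{iu(s-t)}\,du.\]
Hence (b) holds.
On the other hand, on any surface, the curvature along a unit-speed geodesic is half the Schwarzian derivative of the normal component of $F$.
So for a surface in $\mathcal P$ it is real analytic along geodesics.
Thus a metric on $\SSS^2$ whose curvature equals 1 on a nonempty open set, but not everywhere, is not in $\mathcal P$.
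\end{proof}

\section{Auxiliary statements}\label{sec:aux}

For $\HH^2$ and type $(3,1)$, the first lemma was proved by another method in \cite[\S\,7]{LPZ}.

\begin{lemma}\label{lem:area}
There is a constant $C$ such that, for all normalized $\lambda$ and all sufficiently small quadruples in $\HH^2$ or $\SSS^2$,
\[\rho_{\x}(\lambda)\ge-C\,|\Pi(\lambda)|\,\tilde a^2.\]
Here $\tilde a$ is the area of the Euclidean model triangle of $x_1x_2x_3$.
\end{lemma}

\begin{proof}
Assume that $\ell=|x_1-x_2|$ is the longest side of the triangle.
In normal coordinates at $x_1$, write $x_2=(\ell,0)$ and $x_3=(\ell u,\ell h)$, where $|u|,|h|\le1$.

Let $\ell$ vary near $0$, and let $u,h,\lambda_1,\lambda_2,\lambda_3$ vary in $(-2,2)$, with $\lambda_1+\lambda_2+\lambda_3=1$.
As a function of $x_4$, the value $\rho_{\x}(\lambda)$ is uniformly convex in a fixed small ball around $x_1$, and its gradient at $x_1$ is $O(\ell)$.
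So it has a unique minimum point in this ball, at distance $O(\ell)$ from $x_1$.
The minimal value $G(\ell,u,h,\lambda)$ is smooth.

At that scale, squared distances differ from the Euclidean ones by $O(\ell^4)$; hence $G=O(\ell^4)$.
If $h=0$ or some $\lambda_i=0$, then the points $x_j$, $j\le3$, with nonzero weights lie on a geodesic.
By symmetry, the minimum point lies on it too, and so $G=0$.
Finally, $G$ is even in $h$.
Dividing successively, we see that $G/(\ell^4h^2\lambda_1\lambda_2\lambda_3)$ is smooth, and hence bounded on compact sets.

It remains to check that $\ell^2|h|\le C\tilde a$.
Let $a,b,c$ be the sides of the triangle, $s$ its semiperimeter, and $\varphi$ the angle at $x_1$, opposite to $a$.
Then $\ell^2|h|=bc\sin\varphi$, and
\[\sn b\,\sn c\,\sin\varphi=2\sqrt{\sn s\,\sn(s-a)\sn(s-b)\sn(s-c)},\]
where $\sn$ stands for $\sinh$ or $\sin$.
Compare this with Heron's formula.
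\end{proof}

\begin{lemma}\label{lem:wedge}
Locally in a Riemannian manifold, for short vectors $u,v\in T_p$,
\[\bigl|\,|\exp_pu-\exp_pv|^2-|u-v|^2\bigr|\le C|u\wedge v|^2.\]
\end{lemma}

\begin{proof}
Two-sided hinge comparison reduces this to constant curvature.
There, the difference is a smooth function of the signed lengths $a,b$ of the vectors and the angle $\varphi$ between them.
It vanishes with its first derivatives where $a=0$, $b=0$, or $\sin\varphi=0$.
So it is divisible by $a^2b^2\sin^2\varphi$.
\end{proof}

The last lemma is an analog of G\aa rding's convexity theorem for hyperbolic polynomials \cite{garding}.
Its proof uses standard ideas on the Radon transform: Helgason's moment conditions and Strichartz's argument for the support theorem \cite{helgason,strichartz}.

\begin{lemma}\label{lem:radon}
Let $\Phi$ be a smooth function on an open set $\Omega\subset\RR^m$ that is star-shaped about $0$.
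Suppose that for each $v\in\RR^m$ there is a finite measure $\mu_v\ge0$ on $\RR$ with the following property: if $tv\in\Omega$, then $ts<1$ for all $s\in\supp\mu_v$, and
\[\Phi(tv)=\int\frac{t^2}{1-ts}\,d\mu_v(s).\]
Then $\Phi$ extends to a smooth convex function on the convex hull of $\Omega$.
\end{lemma}

\begin{proof}
Since $\Omega$ contains a ball about $0$, we have $|s|\le R|v|$ on $\supp\mu_v$ for some $R$.
For $k\ge2$, the moment $P_k(v)=\int s^{k-2}d\mu_v$ is the degree $k$ Taylor term of $\Phi$; so it is a homogeneous polynomial.
Also, $|P_k(v)|\le CR^k|v|^k$.
By polarization, this estimate holds on $\CC^m$ with a larger $R$.
Thus $\sum_{k\ge2}i^kP_k/k!$ is an entire function of exponential type.
At a real $v$ it equals
\[\int\frac{e^{is}-1-is}{s^2}\,d\mu_v(s)=O(|v|^2).\]
By the Paley--Wiener--Schwartz theorem, an entire function of exponential type with polynomial growth on $\RR^m$ equals $W[e^{i\langle v,y\rangle}]$ for a compactly supported distribution $W$ in the variable $y$.
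Comparing Taylor terms, we get $W[\langle v,y\rangle^k]=P_k(v)$ for $k\ge2$.
Since polynomials are dense in $C^\infty$,
\begin{equation}\label{eq:radon}
W\bigl[\langle v,y\rangle^2\,\psi(\langle v,y\rangle)\bigr]=\int\psi\,d\mu_v
\end{equation}
for every $v\in\RR^m$ and every smooth $\psi$.

Let $\varphi$ be a smooth function that vanishes on $(-\infty,1]$.
By \eqref{eq:radon}, we have $W[\varphi(\langle v,y\rangle)]=0$ for $v\in\Omega$.
Apply this to the $k$-th primitive of $\varphi$ that vanishes on $(-\infty,1]$, and differentiate $k$ times in $v$.
We find that the distribution $\varphi(\langle v,y\rangle)W$ annihilates all polynomials, so it is zero.
Hence $\langle v,y\rangle\le1$ for $v\in\Omega$ and $y\in\supp W$.
The inequality is strict, since $\Omega$ is open.

Therefore the formula
\[\hat\Phi(v)=W\Bigl[\frac{\langle v,y\rangle^2}{1-\langle v,y\rangle}\Bigr]\]
defines a smooth function on the convex hull of $\Omega$.
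By \eqref{eq:radon}, it extends $\Phi$.
Its second derivative in a direction $w$ is
\[\partial_w^2\hat\Phi(v)=2\,W\Bigl[\frac{\langle w,y\rangle^2}{(1-\langle v,y\rangle)^3}\Bigr].\]
Let $\chi\ge0$ be an even smooth bump function with $\int\chi=1$ and $\int s^2\chi(s)\,ds=\eps$.
For $y$ near $\supp W$, a change of variable gives
\[\int\langle w+\tau v,y\rangle^2\,\chi\bigl(\langle w+\tau v,y\rangle-\tau\bigr)\,d\tau
=\frac{\langle w,y\rangle^2+\eps\langle v,y\rangle^2}{(1-\langle v,y\rangle)^3},\]
and only a bounded range of $\tau$ contributes.
By \eqref{eq:radon}, $W$ is nonnegative on the integrand for each $\tau$.
Letting $\eps\to0$, we get $\partial_w^2\hat\Phi(v)\ge0$.
\end{proof}

\section{Remarks}

L\'aszl\'o Lempert and R\'obert Sz\H oke \cite{LSz} discovered that $F$ is a meromorphic Pick function whenever the adapted complex structure is defined on the whole tangent bundle.
So all manifolds with entire Grauert tube satisfy the comb comparison.

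Taking $y=p$ in \ref{prop:concave} shows that the tangent injectivity domains are convex.
By the main theorem of \cite{bipolar}, the \emph{local} comb comparison therefore implies the \emph{global} Ma--Trudinger--Wang condition and all bipolar comparisons.
In \cite{openai}, convexity of these domains is derived for compact manifolds from the weak Ma--Trudinger--Wang condition; that hypothesis is not local.

The full question of \cite{LPZ} asks for a fixed number of points and globalization in all length spaces.
Theorem~\ref{thm:new} falls short of it in both respects.
Loewner's theorem needs arrays of all sizes, and Proposition~\ref{prop:concave} needs a smooth metric.
For five points, it remains to treat infinite systems and to decide whether a sum of two star inequalities that forces nonnegative curvature on manifolds does so on all length spaces.

\begin{thebibliography}{99}
\bibitem{AB} S. Alexander and R. Bishop, \emph{The Hadamard--Cartan theorem in locally convex metric spaces}, Enseign. Math. 36 (1990).
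\bibitem{AKP} S. Alexander, V. Kapovitch, and A. Petrunin, \emph{Alexandrov geometry: foundations}, AMS, 2024.
\bibitem{AnB} E. Andalafte and L. Blumenthal, \emph{Metric characterizations of Banach and Euclidean spaces}, Fund. Math. 55 (1964).
\bibitem{ANN} A. Andoni, A. Naor, and O. Neiman, \emph{Snowflake universality of Wasserstein spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem{BCL} K. Ball, E. Carlen, and E. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994).
\bibitem{donoghue} W. Donoghue, \emph{Monotone matrix functions and analytic continuation}, Springer, 1974.
\bibitem{garding} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).
\bibitem{helgason} S. Helgason, \emph{The Radon transform}, 2nd ed., Birkh\"auser, 1999.
\bibitem{KM} Y.-H. Kim and R. McCann, \emph{Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular)}, J. Reine Angew. Math. 664 (2012).
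\bibitem{LS} U. Lang and V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997).
\bibitem{LP} N. Lebedeva and A. Petrunin, \emph{Five-point Toponogov theorem}, Int. Math. Res. Not. (2024); arXiv:2202.13049.
\bibitem{bipolar} N. Lebedeva, A. Petrunin, and V. Zolotov, \emph{Bipolar comparison}, Geom. Funct. Anal. 29 (2019); arXiv:1711.09423.
\bibitem{LPZ} N. Lebedeva, A. Petrunin, and V. Zolotov, \emph{Quadratic metric comparisons}, arXiv:2512.03353.
\bibitem{LSz} L. Lempert and R. Sz\H oke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991).
\bibitem{openai} OpenAI, \emph{Global support and convex injectivity domains under weak MTW}, preprint, 2026, github.com/openai/math.
\bibitem{sato} T. Sato, \emph{An alternative proof of Berg and Nikolaev's characterization of CAT(0)-spaces via quadrilateral inequality}, Arch. Math. 93 (2009).
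\bibitem{stone} M. Stone, \emph{Postulates for the barycentric calculus}, Ann. Mat. Pura Appl. 29 (1949).
\bibitem{strichartz} R. Strichartz, \emph{Radon inversion---variations on a theme}, Amer. Math. Monthly 89 (1982).
\bibitem{sturm} K.-T. Sturm, \emph{Metric spaces of lower bounded curvature}, Exposition. Math. 17 (1999).
\end{thebibliography}
\end{document}
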